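\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\splu}{\vec s_{plu}}
\newcommand{\sbor}{\vec s_{Borda}}
\newcommand{\sstar}{\vec s^{\,*}_t}
\newcommand{\one}{\vec 1}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}

\title{The Exact Power of Improvement Feedback\\ for Computing Voting Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under $t$-improvement feedback, a voter who is shown one of $m$ candidates answers with a better candidate, at most $t$ positions higher in their ranking. Micha and Varsamis characterized the positional scoring rules that can be computed from such feedback when $t\le m/2-2$ or the feedback is uniform, and left the general case open. We prove that their characterization holds for every $m$, every $t$ and every feedback distribution. We also determine the optimal probability of finding a Condorcet winner in all cases. For $m\ge4$ it is $1/m$, except for an explicit family of distributions where it is exactly $1/(m-1)$. Both results come from theorems about arbitrary feedback that treats the candidates symmetrically. The same method settles the scoring rules computable with hybrid feedback and with heterogeneous agents. Finally, we show that the best Borda approximation ratio over all $t$-improvement distributions is $1/2+\Theta(\sqrt{t/m})$ for $t\ge2$.
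\end{abstract}

\section{Introduction}

Voting rules are defined on complete rankings, but a platform with many candidates can ask each participant only a little. What it can compute then depends on the form of its questions. Pairwise comparisons reveal the Borda and Condorcet winners. They do not reveal the plurality winner, and neither do rankings of any fixed number $k<m$ of the $m$ candidates~\citep{halpern2024}.

\citet{micha2025} introduced a different question, modeled on users who edit a suggestion: the agent is shown a candidate and names a somewhat better one. The answer lies at most $t$ positions above the queried candidate and is drawn from a known distribution. They showed that plurality, one further scoring vector $\sstar$, and their linear combinations are learnable from this feedback. They also proved that for the remaining scoring rules, and for the Condorcet winner, no algorithm succeeds with probability above $1/m$.

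These negative results come with restrictions. For general distributions they assume $m\ge6$ and $t\le m/2-2$, and the Condorcet bound excludes one family of distributions. For the uniform distribution they cover every $t$, with $m\ge 6$ for scoring rules and $m\ge13$ for the Condorcet winner. Micha and Varsamis close by asking about large $t$, about agents with different values of $t$, and about combinations with other queries. We address all three, starting from the following question:
\begin{quote}
For an arbitrary improvement feedback distribution, exactly how often can the best algorithm find the winner?
\end{quote}

\subsection{Our Contribution}

We work with any \emph{neutral feedback}, meaning any collection of population averages that is symmetric under renaming the candidates. Improvement feedback is then a special case.

In \Cref{sec:scoring}, we show that the characterization of scoring rules needs no restriction. For every $m$, $t$ and $t$-improvement distribution, a scoring vector is learnable if it lies in the span of plurality and $\sstar$. Otherwise its optimal success probability is exactly $1/m$ (\Cref{thm:scoring}).

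In \Cref{sec:condorcet}, we prove that under any neutral feedback the optimal probability of finding a Condorcet winner is $1/m$, $1/(m-1)$ or $1$. It is $1$ only if the feedback determines every pairwise margin. We then identify which case each improvement distribution falls into (\Cref{thm:condorcet}). For $m\ge4$, the value is $1/(m-1)$ on the family excluded by Micha and Varsamis and $1/m$ everywhere else. That family is nonempty precisely when $t>m/4$. For $m=3$, the Condorcet winner can always be found unless every agent always answers with their top choice.

In \Cref{sec:richer}, we consider richer models. Combining improvement feedback with $k$-wise comparisons yields only linear combinations of the scoring vectors that each yields separately. If agents have different vectors $\sstar$, and these may be correlated with their rankings, then plurality is the only learnable scoring rule. Under the uniform distribution, the $1/m$ bounds for Borda and Condorcet survive even if each agent answers up to $(m-2)/(2t)$ adaptive queries.

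In \Cref{sec:approx}, we show that the difficulty is not confined to near ties. A random guess obtains half of the optimal Borda score, and no algorithm guarantees a fraction above $1/2+3\sqrt{t/m}$. The order $\sqrt{t/m}$ is attained by some distribution.

\subsection{Related Work}

The closest work is that of \citet{micha2025}; theorem numbers below refer to their arXiv version. Our \Cref{thm:scoring} removes the restrictions from their Theorems 4.4 and 4.6, whose positive part we reprove. Our \Cref{thm:condorcet} does the same for their Theorems 5.3 and 5.5. For the excluded distributions, their Appendix C rules out deterministic algorithms when $m\ge 6$ and $t\le m-4$. It also observes that Borda scores are learnable there, so that $m$ indistinguishable profiles cannot have $m$ different Condorcet winners. Our $1/(m-1)$ algorithm is based on that observation, and the matching upper bound is new. We are not aware of other progress on their open questions.

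\citet{halpern2024} characterized the scoring rules computable from $k$-wise comparisons, with the positive direction going back to \citet{bentert2020}. Their argument, which Micha and Varsamis adapt, first finds a profile that is indistinguishable from its image under a swap of two candidates. It then symmetrizes this profile to obtain $m$ hard instances. We use symmetric instances of the same form, but construct them directly by orthogonal projection. This avoids the first step, which is where the restriction on $t$ arises.

Our analysis of Condorcet winners uses the splitting of pairwise margins into a Borda part and a cyclic part, developed by \citet{zwicker1991} and \citet{saari2000}. \citet{daugherty2009} explain this splitting, and positional rules in general, through representations of the symmetric group. Our averaging arguments are elementary instances of that viewpoint. Recent work on limited elicitation considers other models, including linear utilities~\citep{ge2026} and next-best queries~\citep{shah2026}.

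\section{Model}

We follow the notation of \citet{micha2025}. Let $M$ be a set of $m\ge3$ candidates. (With two candidates, all rules considered here coincide with plurality.) A ranking is a bijection $\sigma:[m]\to M$, with $\sigma(1)$ the top choice, and a profile $D$ is a probability distribution over rankings. A permutation $\pi$ of $M$ renames the candidates, producing $\pi\circ\sigma$ and $\pi\circ D$. We write $U$ for the uniform profile, and $U_{c,i}$ for the uniform distribution over rankings that have $c$ in position $i$. Square brackets around a statement denote its indicator, and $\one$ is the all-ones vector.

\paragraph{Voting Rules.}
For $\vec s\in\R^m$, let $sc_{\vec s}(a,D)=\mathbb E_{\sigma\sim D}\,s_{\sigma^{-1}(a)}$. A \emph{scoring vector} is a nonzero, nonincreasing $\vec s$ normalized so that $s_m=0$, and its winners are the candidates of maximum score. Plurality is $\splu=(1,0,\dots,0)$ and Borda is $\sbor=(m-1,\dots,1,0)$. The \emph{margin} of $a$ over $b$ is $\mu_D(a,b)=\Pr_D[a\succ b]-\Pr_D[b\succ a]$. A \emph{Condorcet winner} has a positive margin over every other candidate. Since the Borda score counts the candidates ranked lower,
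\begin{equation}\label{eq:borda}
\sum_{b\in M}\mu_D(a,b)=2\,sc_{\sbor}(a,D)-(m-1).
\end{equation}

\paragraph{Improvement Feedback.}
Fix $t\in[m-1]$. A \emph{$t$-improvement distribution} gives the probability $p_{i,j}$ that an agent queried with their $i$-th candidate answers with their $j$-th. We have $p_{1,1}=1$, and for $i\ge2$ the row $p_{i,\cdot}$ is an arbitrary probability distribution on $\{j\ge1: i-t\le j<i\}$. The distribution is \emph{uniform} if each row is uniform on this set. Let
\[
P_j=\sum_{i>j}p_{i,j},\qquad \sstar=(P_1,\dots,P_m).
\]
Then $P_m=0$ and $\sum_jP_j=m-1$. The algorithm knows $p$. For all $x,y\in M$, it receives the exact probability that query $x$ gets answer $y$,
\[
Q_D(x,y)=\mathbb E_{\sigma\sim D}\;p_{\sigma^{-1}(x),\sigma^{-1}(y)}.
\]

\paragraph{Neutral Feedback.}
More generally, let $I$ be a finite set on which the permutations of $M$ act. A \emph{neutral feedback} is a family $(\phi_\iota)_{\iota\in I}$ of real functions on rankings such that $\phi_{\pi\iota}(\pi\circ\sigma)=\phi_\iota(\sigma)$ for all $\pi,\iota,\sigma$. The algorithm receives all the values $\phi_\iota(D)=\mathbb E_{\sigma\sim D}\,\phi_\iota(\sigma)$. Improvement feedback is the case $I=M\times M$ and $\phi_{(x,y)}(D)=Q_D(x,y)$. With each neutral feedback we associate the vectors and the subspace
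\[
\vec w^{\,\iota,c}=\big(\phi_\iota(U_{c,1}),\dots,\phi_\iota(U_{c,m})\big),\qquad
W=\spn\big(\{\one\}\cup\{\vec w^{\,\iota,c}:\iota\in I,\ c\in M\}\big).
\]

\paragraph{Success Probability.}
An algorithm maps the feedback to a distribution over candidates. Its \emph{success probability} is the infimum, over profiles, of the probability that it outputs a winner. For the Condorcet winner, the infimum is over profiles that have one. A uniform guess has success probability at least $1/m$. A rule is \emph{learnable} if some algorithm has success probability $1$.

\paragraph{Indistinguishable Profiles.}
Profiles are \emph{indistinguishable} if they produce the same feedback. A \emph{perturbation} is a signed measure $\nu$ on rankings with total mass zero, and we extend $\phi_\iota$, $Q$ and $\mu$ to perturbations linearly. We call $\nu$ \emph{invisible} if $\phi_\iota(\nu)=0$ for all $\iota$. Invisible perturbations form a vector space, which by neutrality is closed under renaming the candidates. Adding a sufficiently small invisible perturbation to a profile with full support gives an indistinguishable profile.

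\section{Main Indistinguishable Preference Profiles}

We use two families of hard profiles. In the first, one candidate has a biased position and everything else is uniform.

\begin{lemma}\label{lem:anchored}
Let $\vec\delta\in\R^m$ satisfy $\sum_i\delta_i=0$ and $|\delta_i|\le1/m$ for all $i$. For $c\in M$, let
$D^c_{\vec\delta}=\sum_{i=1}^m(1/m+\delta_i)\,U_{c,i}$. Then:
\begin{enumerate}
\item For any neutral feedback, $\phi_\iota(D^c_{\vec\delta})=\phi_\iota(U)+\ip{\vec\delta}{\vec w^{\,\iota,c}}$.
\item If $\ip{\vec\delta}{\vec s}>0$, then $c$ is the unique winner of $D^c_{\vec\delta}$ under $\vec s$.
\item If $\ip{\vec\delta}{\sbor}>0$, then $c$ is the Condorcet winner of $D^c_{\vec\delta}$.
\end{enumerate}
In particular, if $\vec s\notin W$, there are $m$ indistinguishable profiles with distinct unique winners under $\vec s$. If $\sbor\notin W$, there are $m$ indistinguishable profiles with distinct Condorcet winners.
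\end{lemma}

\begin{proof}
The first part follows from linearity and $U=\frac1m\sum_iU_{c,i}$.

Let $\bar s$ be the average entry of $\vec s$. Candidate $c$ has score $\bar s+\ip{\vec\delta}{\vec s}$. The scores sum to $m\bar s$ and the other candidates are symmetric, so each of them has score $\bar s-\ip{\vec\delta}{\vec s}/(m-1)$. This proves the second part.

By the same symmetry, $c$ has the same margin over every other candidate. By \Cref{eq:borda}, these margins sum to $2\ip{\vec\delta}{\sbor}$, which proves the third part.

Finally, if $\vec s\notin W$, let $\vec\delta$ be a small positive multiple of the orthogonal projection of $\vec s$ onto $W^\perp$. Then $\sum_i\delta_i=0$ and $\ip{\vec\delta}{\vec s}>0$, and every $D^c_{\vec\delta}$ is indistinguishable from $U$.
\end{proof}

The second family hides cycles in the margins. Fix distinct candidates $a,b,c$. For a profile or perturbation $\nu$, define the perturbation
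\[
\Alt(\nu)=\sum_\pi\sgn(\pi)\,(\pi\circ\nu),
\]
where $\pi$ ranges over the six permutations of $\{a,b,c\}$. Each such $\pi$ multiplies $\Alt(\nu)$ by $\sgn(\pi)$. Hence, for $F=\mu$ and for $F=Q$,
\begin{equation}\label{eq:alt}
F_{\Alt(\nu)}(\pi(x),\pi(y))=\sgn(\pi)\,F_{\Alt(\nu)}(x,y).
\end{equation}
Unless $x$ and $y$ are two distinct members of $\{a,b,c\}$, some transposition of the triple fixes both, and then $F_{\Alt(\nu)}(x,y)=0$.

\begin{lemma}\label{lem:cyclic}
Fix a neutral feedback. Suppose that two indistinguishable profiles have the same Borda scores but different margins. Then there are $m-1$ indistinguishable profiles with distinct Condorcet winners.
\end{lemma}

\begin{proof}
The difference $\nu$ of the two profiles is invisible and has $\mu_\nu\ne0$. By \Cref{eq:borda}, $\sum_y\mu_\nu(x,y)=0$ for every $x$. Choose $a,b$ with $\mu_\nu(a,b)\ne0$. Then
\[
\sum_{c\in M}\big(\mu_\nu(a,b)+\mu_\nu(b,c)+\mu_\nu(c,a)\big)=m\,\mu_\nu(a,b)\ne0.
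\]
The terms with $c\in\{a,b\}$ vanish, so some $c\notin\{a,b\}$ has a nonzero term $\gamma$. For this triple, $\Alt(\nu)$ is invisible, and summing over the six permutations gives $\mu_{\Alt(\nu)}(a,b)=2\gamma$.

Now rescale, rename the candidates, and use \Cref{eq:alt}. For every ordered triple $(x,y,z)$ of distinct candidates, we obtain an invisible perturbation $\nu_{xyz}$ whose margin is $1$ on $(x,y)$, $(y,z)$ and $(z,x)$, and $0$ on every pair not contained in the triple.

Fix $z\in M$. For each $x\ne z$, let
\[
D^x=\tfrac12U+\tfrac12U_{z,m}+\varepsilon\sum_{y\notin\{x,z\}}\nu_{xyz}.
\]
For small $\varepsilon>0$, these are $m-1$ indistinguishable profiles. In $D^x$, the margin of $x$ is $\varepsilon$ over each $y\notin\{x,z\}$, and $\frac12-(m-2)\varepsilon>0$ over $z$. Thus $x$ is its Condorcet winner.
\end{proof}

We turn these families into bounds by the pigeonhole argument of \citet{halpern2024}.

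\begin{lemma}\label{lem:guess}
If $n$ indistinguishable profiles have distinct unique winners, then every algorithm has success probability at most $1/n$.
\end{lemma}

\begin{proof}
The output distribution is the same on all $n$ profiles, and it gives probability at most $1/n$ to one of the $n$ winners.
\end{proof}

\section{Positional Scoring Rules}\label{sec:scoring}

We first show that $W$ determines the learnable scoring rules for any neutral feedback. We then compute $W$ for improvement feedback.

\subsection{Neutral Feedback}

\begin{lemma}\label{lem:learn}
If $\vec s\in W$, then the feedback determines $sc_{\vec s}(a,D)$ for every $a\in M$.
\end{lemma}

\begin{proof}
By linearity, it suffices to treat $\vec s=\vec w^{\,\iota,c}$. Draw $\pi$ uniformly among the permutations with $\pi(c)=a$. If $\sigma$ has $a$ in position $i$, then $\pi^{-1}\circ\sigma$ has distribution $U_{c,i}$. Therefore
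\[
\mathbb E_\pi\,\phi_{\pi\iota}(\sigma)=\mathbb E_\pi\,\phi_\iota(\pi^{-1}\circ\sigma)=s_i.
\]
Averaging over $\sigma\sim D$ gives $sc_{\vec s}(a,D)=\mathbb E_\pi\,\phi_{\pi\iota}(D)$, which is an average of observed values.
\end{proof}

Together, \Cref{lem:anchored,lem:guess,lem:learn} give the following dichotomy.

\begin{theorem}\label{thm:neutral-scoring}
Under any neutral feedback, the optimal success probability for a scoring vector $\vec s$ is $1$ if $\vec s\in W$, and $1/m$ otherwise.
\end{theorem}

\subsection{General \texorpdfstring{$t$}{t}-Improvement Feedback Distribution}

\begin{lemma}\label{lem:W}
For every $t$-improvement distribution, $W=\spn(\one,\splu,\sstar)$.
\end{lemma}

\begin{proof}
Let $c,x,y$ be distinct. Under $U_{c,i}$, the candidates other than $c$ fill the positions other than $i$ uniformly. Writing $Q$ for $Q_{U_{c,i}}$, we get
\begin{equation}\label{eq:table}
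\begin{aligned}
Q(c,c)&=[i=1], & Q(x,x)&=Q(c,x)=\frac{1-[i=1]}{m-1},\\
Q(x,c)&=\frac{P_i}{m-1}, & Q(x,y)&=\frac{(m-1)-(1-[i=1])-P_i}{(m-1)(m-2)}.
\end{aligned}
\end{equation}
The last numerator is the total off-diagonal mass of $p$, less the off-diagonal mass in row $i$ and in column $i$. As functions of $i$, these expressions are all the vectors $\vec w^{\,\iota,c}$. They lie in the stated span, and they include $\splu$ and a nonzero multiple of $\sstar$.
\end{proof}

\begin{theorem}\label{thm:scoring}
For every $m\ge3$, every $t\in[m-1]$, every $t$-improvement distribution and every scoring vector $\vec s$:
\begin{enumerate}
\item If $\vec s\in\spn(\splu,\sstar)$, then $\vec s$ is learnable.
\item Otherwise, the optimal success probability for $\vec s$ is exactly $1/m$.
\end{enumerate}
\end{theorem}

\begin{proof}
The vectors $\vec s$, $\splu$ and $\sstar$ all have last entry $0$. So, by \Cref{lem:W}, $\vec s\in W$ if and only if $\vec s\in\spn(\splu,\sstar)$. Apply \Cref{thm:neutral-scoring}.
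\end{proof}

\section{Condorcet Consistent Rules}\label{sec:condorcet}

We again start with arbitrary neutral feedback and then specialize. All the hard profiles in this section have a Condorcet winner, so the upper bounds apply to every Condorcet-consistent rule.

\subsection{Neutral Feedback}

\begin{theorem}\label{thm:neutral-condorcet}
Under any neutral feedback, the optimal success probability for the Condorcet winner is:
\begin{enumerate}
\item $1/m$, if $\sbor\notin W$;
\item $1/(m-1)$, if $\sbor\in W$ and the feedback does not determine the margins;
\item $1$, if the feedback determines the margins.
\end{enumerate}
\end{theorem}

\begin{proof}
The first case follows from \Cref{lem:anchored,lem:guess}, and the third is immediate.

In the second case, indistinguishable profiles have the same Borda scores by \Cref{lem:learn}. Hence \Cref{lem:cyclic,lem:guess} give the upper bound. For the lower bound, compute the Borda scores and choose uniformly among the candidates whose score exceeds the average $(m-1)/2$. There are at most $m-1$ of them, and by \Cref{eq:borda} the Condorcet winner is one.
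\end{proof}

\subsection{General \texorpdfstring{$t$}{t}-Improvement Feedback Distribution}

We call a $t$-improvement distribution \emph{Borda-like} if there is a $\lambda>0$ with
\[
P_i=\lambda(m-i)\qquad\text{for all } i\in\{2,\dots,m\}.
\]
By \Cref{lem:W}, this is equivalent to $\sbor\in W$. These are the distributions excluded by \citet{micha2025}. A natural example is the linear decay $p_{i,j}=2j/(i(i-1))$ with $t=m-1$, for which $P_j=2(m-j)/m$. It remains to decide when a Borda-like distribution determines the margins.

\begin{lemma}\label{lem:hidden}
If $m\ge4$, no Borda-like distribution determines the margins.
\end{lemma}

\begin{proof}
Fix distinct candidates $a,b,c$. For a triple $T=(i,j,k)$ of positions with $i<j<k$, let $V_T$ be uniform over the rankings that have $a,b,c$ in positions $i,j,k$, respectively. Let $\nu_T=\Alt(V_T)$. In $\nu_T$, the orders $abc$, $bca$, $cab$ have sign $+$, and the other three have sign $-$. Hence $\mu_{\nu_T}(a,b)=2$. Query $b$ can return $a$ only in the orders $abc$, $cab$ and $acb$, so
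\[
\kappa_T:=Q_{\nu_T}(b,a)=p_{j,i}+p_{k,j}-p_{k,i}.
\]
By \Cref{eq:alt}, $Q_{\nu_T}$ equals $\kappa_T$ times a matrix that does not depend on $T$.

Suppose $\kappa_T\ne\kappa_{T'}$ for two triples. Then $\nu=\kappa_{T'}\nu_T-\kappa_T\nu_{T'}$ is invisible, and $\mu_\nu(a,b)=2(\kappa_{T'}-\kappa_T)\ne0$. For small $\varepsilon>0$, the profiles $U$ and $U+\varepsilon\nu$ are indistinguishable and have different margins, as required.

Suppose instead that $\kappa_T=\alpha$ for all $T$. We derive a contradiction. Write $u_k=p_{k,1}$. The triples $(1,j,k)$ give
\begin{equation}\label{eq:rigid}
p_{k,j}=\alpha+u_k-u_j\qquad(2\le j<k\le m).
\end{equation}
Since row $k$ sums to $1$,
\[
(k-1)u_k+(k-2)\alpha-\sum_{j=2}^{k-1}u_j=1\qquad(2\le k\le m).
\]
Subtracting consecutive equations yields $u_{k+1}-u_k=-\alpha/k$ for $2\le k\le m-1$. As $m-2\ge2$, \Cref{eq:rigid} now gives
\begin{align*}
P_{m-1}&=p_{m,m-1}=\alpha\Big(1-\frac1{m-1}\Big),\\
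P_{m-2}&=p_{m-1,m-2}+p_{m,m-2}=\alpha\Big(2-\frac2{m-2}-\frac1{m-1}\Big).
\end{align*}
A Borda-like distribution has $P_{m-2}=2P_{m-1}$, so $\alpha\big(\frac1{m-1}-\frac2{m-2}\big)=0$. Thus $\alpha=0$. But then $\lambda=P_{m-1}=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:three}
If $m=3$ and $p_{3,2}>0$, the feedback determines the entire profile.
\end{lemma}

\begin{proof}
Let $\nu$ be invisible and let $q=p_{3,2}$. For every labeling $a,b,c$ of the candidates,
\begin{align*}
0&=Q_\nu(a,a)=\nu(abc)+\nu(acb),\\
0&=Q_\nu(b,a)=\nu(abc)+(1-q)\,\nu(acb)+q\,\nu(cab).
\end{align*}
Subtracting gives $\nu(cab)=\nu(acb)$. So exchanging the last two candidates of a ranking negates $\nu$, and exchanging the first two preserves it. Alternating these moves,
\[
\nu(abc)=-\nu(acb)=-\nu(cab)=\nu(cba)=\nu(bca)=-\nu(bac)=-\nu(abc).
\]
Hence $\nu=0$.
\end{proof}

For $m=3$ we have $P_2=p_{3,2}$, so a distribution is Borda-like exactly when $p_{3,2}>0$. Combining the two lemmas with \Cref{thm:neutral-condorcet} covers every case.

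\begin{theorem}\label{thm:condorcet}
For every $m\ge3$, every $t\in[m-1]$ and every $t$-improvement distribution, the optimal success probability for the Condorcet winner is exactly
\[
\begin{cases}
1/m&\text{if the distribution is not Borda-like,}\\
1/(m-1)&\text{if it is Borda-like and } m\ge4,\\
1&\text{if it is Borda-like and } m=3.
\end{cases}
\]
\end{theorem}

\subsection{Borda-like Distributions}

To see when the exception occurs, we describe all possible vectors $\sstar$. Write $S_k=P_1+\dots+P_k$, with $S_0=0$.

\begin{lemma}\label{lem:realize}
A nonnegative vector $(P_1,\dots,P_m)$ with $P_m=0$ and $S_m=m-1$ arises from a $t$-improvement distribution if and only if $k\le S_k\le k+t-1$ for all $k\in[m-1]$.
\end{lemma}

\begin{proof}
Rows $2,\dots,k+1$ send all their mass to the first $k$ positions, and no row after $k+t$ sends any. This proves necessity.

For sufficiency, we use the standard monotone coupling. For $i\ge2$, let $p_{i,j}$ be the length of $(i-2,i-1]\cap(S_{j-1},S_j]$. Each of these rows sums to $1$, and their entries in column $j$ sum to $P_j$. If $p_{i,j}>0$, then $j-1\le S_{j-1}<i-1$ and $i-2<S_j\le j+t-1$. Thus $j<i\le j+t$.
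\end{proof}

\begin{theorem}\label{thm:when}
A Borda-like $t$-improvement distribution exists if and only if $t>m/4$. For $m\ge4$, the uniform distribution is Borda-like only when $(m,t)=(4,2)$.
\end{theorem}

\begin{proof}
A Borda-like vector has $S_k=m-1-\lambda(m-k)(m-k-1)/2$ for $k\in[m-1]$. The condition $S_1\ge1$ forces $\lambda\le2/(m-1)$. Therefore
\[
S_k-k+1\ge\frac{k(m-k)}{m-1}\ge1,
\]
and the first inequality is an equality when $\lambda=2/(m-1)$. By \Cref{lem:realize}, a Borda-like distribution exists if and only if $t(m-1)\ge\lfloor m^2/4\rfloor$. Since $\lfloor m^2/4\rfloor=\lceil(m^2-1)/4\rceil$, this is equivalent to $4t\ge m+1$.

For the uniform distribution, $P_{m-1}=1/t$ and
\[
P_i-P_{i+1}=\frac1{\min(i,t)}-\frac{[i+t<m]}{t}.
\]
It is Borda-like exactly when this difference equals $1/t$ for all $2\le i\le m-1$. If $t\le2$, the case $i=2$ requires $m\le t+2$. This leaves only $(m,t)=(4,2)$, which is indeed Borda-like. If $t\ge3$, the case $i=2$ requires $t=4$, and then the case $i=3$ fails.
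\end{proof}

In particular, under the uniform distribution the value is $1/m$ for all $m\ge5$ and all $t$.

\section{Richer Feedback}\label{sec:richer}

\subsection{Hybrid Feedback}

Suppose the algorithm may ask each sampled agent either an improvement query or a $k$-wise comparison, where $k\in[m]$. It then also learns $\Pr_D[x_1\succ\dots\succ x_k]$ for all distinct $x_1,\dots,x_k$.

\begin{theorem}\label{thm:hybrid}
With $t$-improvement feedback and $k$-wise comparisons, a scoring vector $\vec s$ is learnable if there are $\alpha,\beta\in\R$ and a polynomial $g$ of degree less than $k$ such that
\[
s_i=\alpha\,[i=1]+\beta P_i+g(i)\qquad\text{for all } i\in[m].
\]
Otherwise, its optimal success probability is $1/m$.
\end{theorem}

\begin{proof}
The union of two neutral feedbacks is neutral, and by definition its space $W$ is the sum of their spaces. By \Cref{thm:neutral-scoring} and \Cref{lem:W}, it remains to compute $W$ for $k$-wise comparisons.

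Under $U_{c,i}$, the probability of $x_1\succ\dots\succ x_k$ is $1/k!$ if $c$ is not in the tuple. If $c=x_h$, it is a positive constant times $\binom{i-1}{h-1}\binom{m-i}{k-h}$. These are $k$ polynomials in $i$ of degree $k-1$. The $h$-th vanishes at positions $i<h$ but not at $i=h$, so they are linearly independent. Hence they span all polynomials of degree less than $k$.
\end{proof}

The second paragraph of the proof recovers the characterization of \citet{halpern2024}. For $k=2$, the learnable scoring vectors are exactly those in $\spn(\splu,\sstar,\sbor)$.

\subsection{Heterogeneous Agents}

Suppose agents have finitely many types $\theta$, with known population shares $\rho_\theta>0$. Type $\theta$ has its own value of $t$, its own known distribution $p^\theta$ with vector $\vec s^{\,*}_\theta$, and its own unknown profile $D_\theta$. Winners are defined by $D=\sum_\theta\rho_\theta D_\theta$. The algorithm sees the pooled feedback $Q=\sum_\theta\rho_\theta Q^\theta_{D_\theta}$, where $Q^\theta$ is computed from $p^\theta$.

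If types are independent of rankings, this is the feedback of the $(m-1)$-improvement distribution $\sum_\theta\rho_\theta p^\theta$, and \Cref{thm:scoring,thm:condorcet} apply directly. We now allow the profiles $D_\theta$ to be arbitrary.

\begin{theorem}\label{thm:hetero}
If all types have the same vector $\vec s^{\,*}$, the learnable scoring vectors are those in $\spn(\splu,\vec s^{\,*})$. Otherwise, they are the multiples of $\splu$, and the optimal success probability for the Condorcet winner is $1/m$. In both cases, every other scoring vector has optimal success probability $1/m$.
\end{theorem}

\begin{proof}
The plurality score of $a$ is $Q(a,a)$. If all types share $\vec s^{\,*}$, then the score of $a$ under $\vec s^{\,*}$ is $\sum_{x\ne a}Q(x,a)$. This proves the positive claims.

Fix a scoring vector $\vec s$, and let $Z=\spn(\one,\splu)^\perp$. On tuples $\delta=(\vec\delta_\theta)_\theta$ with every $\vec\delta_\theta\in Z$, define the linear functionals
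\[
F(\delta)=\sum_\theta\rho_\theta\ip{\vec\delta_\theta}{\vec s^{\,*}_\theta},\qquad
G(\delta)=\sum_\theta\rho_\theta\ip{\vec\delta_\theta}{\vec s}.
\]
Suppose some $\delta$ has $F(\delta)=0$ and $G(\delta)>0$, and scale it to be small. For $c\in M$, give type $\theta$ the profile $D^c_{\vec\delta_\theta}$. In \Cref{eq:table}, the coefficient of $P_i$ does not depend on the type. So each entry of $Q$ differs from its value at $\delta=0$ by a multiple of $F(\delta)=0$, whatever $c$ is. The pooled profile is $D^c_{\vec\delta}$ with $\vec\delta=\sum_\theta\rho_\theta\vec\delta_\theta$. By \Cref{lem:anchored}, $c$ is its unique winner, and is also its Condorcet winner if $\vec s=\sbor$. The bound $1/m$ follows as in \Cref{lem:guess}.

If there is no such $\delta$, then $G=\gamma F$ for some $\gamma\in\R$. Hence $\vec s-\gamma\vec s^{\,*}_\theta\in\spn(\one,\splu)$ for every $\theta$. The last entry of this vector is $0$, so it is a multiple of $\splu$. If $\gamma=0$, then $\vec s$ is a multiple of $\splu$. If $\gamma\ne0$, the vectors $\vec s^{\,*}_\theta$ agree outside their first entry. Each sums to $m-1$, so they are equal, and $\vec s\in\spn(\splu,\vec s^{\,*})$. Since $\sbor$ is not a multiple of $\splu$, this also proves the Condorcet claim.
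\end{proof}

The uniform distribution has $P_{m-1}=1/t$. So two uniform types with different values of $t$ already leave only plurality.

\subsection{Repeated Queries}

Now suppose that the same agent answers up to $r$ adaptive queries, with answers independent given their ranking. The algorithm learns the exact distribution of the transcript for every querying strategy. The next theorem is proved in \Cref{app:repeated}.

\begin{theorem}\label{thm:repeated}
Under the uniform $t$-improvement distribution with $r\le(m-2)/(2t)$ queries per agent, the optimal success probability is $1/m$ for both Borda and the Condorcet winner. For $t=1$ and $r>(m-2)/2$, every scoring rule is learnable.
\end{theorem}

\section{Approximating the Borda Winner}\label{sec:approx}

The profiles of \Cref{lem:anchored} may be close to ties, and the experiments of \citet{micha2025} evaluate improvement feedback by its approximation of the optimal score. We therefore return to the basic model and consider the worst case of that measure. The \emph{Borda ratio} of an algorithm is the infimum, over profiles, of the expected Borda score of its output divided by the maximum Borda score. A uniform guess has ratio at least $1/2$. The next theorem is proved in \Cref{app:approx}.

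\begin{theorem}\label{thm:approx}
Let $t\in[m-1]$.
\begin{enumerate}
\item For every $t$-improvement distribution, every algorithm has Borda ratio at most $\frac12+3\sqrt{t/m}$.
\item If $m\ge17$ and $t\ge2$, then for some $t$-improvement distribution there is an algorithm with Borda ratio at least $\frac12+\frac1{200}\sqrt{t/m}$.
\end{enumerate}
\end{theorem}

Thus, when $t=o(m)$, improvement feedback gives no asymptotic advantage over guessing in the worst case.

\section{Discussion}

We have determined the optimal success probability for every scoring rule and for the Condorcet winner under every improvement distribution. Several questions remain. For $m\ge4$ and a Borda-like distribution, a specific Condorcet-consistent rule has value between $1/m$ and $1/(m-1)$, and we do not determine it rule by rule. We also do not know the exact number of queries per agent needed for Borda when $t\ge2$. Finally, our positive results use exact feedback probabilities, and their sample complexity is open.

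\appendix

\section{Proof of \texorpdfstring{\Cref{thm:repeated}}{the Theorem on Repeated Queries}}\label{app:repeated}

\begin{proof}
For a sequence $\iota=((x_1,y_1),\dots,(x_r,y_r))$ of queries and answers, let
\[
\phi_\iota(\sigma)=\prod_{h=1}^rp_{\sigma^{-1}(x_h),\sigma^{-1}(y_h)}.
\]
This is a neutral feedback, and it determines the transcript distribution of every strategy. We show that each $\vec w^{\,\iota,c}$ is constant on the positions $i$ with $rt<i\le m-rt$. If $2rt\le m-2$, there are at least two such positions. Then $\sbor\notin W$, and \Cref{thm:neutral-scoring,thm:neutral-condorcet} give the first claim.

Form a directed multigraph with the $r$ edges $(x_h,y_h)$. Its vertex set $V$ consists of $c$ and the candidates appearing in $\iota$. Up to a factor independent of $i$, the $i$-th entry of $\vec w^{\,\iota,c}$ is the sum of $\prod_hp_{g(x_h),g(y_h)}$ over injective maps $g:V\to[m]$ with $g(c)=i$.

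Write the indicator of injectivity as $\prod_{\{u,v\}}(1-[g(u)=g(v)])$ and expand. We obtain a linear combination, with coefficients independent of $i$, of sums of the same form over \emph{all} maps with $g(c)=i$, taken on multigraphs obtained by merging vertices. Each such sum factors over the connected components of the underlying undirected graph. Only the factor for the component $C$ of $c$ can depend on $i$.

Let $rt<i\le m-rt$, and consider any $g:C\to\mathbb Z$ with $g(c)=i$ and $0\le g(x)-g(y)\le t$ on every edge $(x,y)$. All nonzero terms come from such maps. Since $C$ has at most $r$ edges, the values of $g$ lie in $[i-rt,i+rt]\subseteq[1,m]$. Moreover, every edge $(x,y)$ has an endpoint within distance $r-1$ of $c$, so $g(x)\ge i-(r-1)t>t$. The weight of the edge is therefore $1/t$ if $g(x)>g(y)$, and $0$ otherwise. If $C$ has $e$ edges, its factor is thus $t^{-e}$ times the number of integer-valued maps with $g(c)=i$ and all edge differences in $[t]$. By translation, this number does not depend on $i$.

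For the second claim, let $t=1$ and $h\le r$. Start from a candidate and repeatedly query the previous answer. Starting from $c$, the agent returns a queried candidate unchanged within $h$ queries exactly when $c$ is in the top $h$ positions. Also, a starting candidate that reaches $c$ after exactly $h$ strict improvements exists if and only if $c$ is in the top $m-h$ positions, and it is then unique. Summing over starting candidates gives the probability of this event. When $2r\ge m-1$, these probabilities determine the distribution of the position of $c$, and hence all its scores.
\end{proof}

\section{Proof of \texorpdfstring{\Cref{thm:approx}}{the Approximation Theorem}}\label{app:approx}

\begin{proof}
Both parts use an integer $\ell$ and the two windows of positions
\[
A=\{2,\dots,\ell+1\},\qquad B=\{m-\ell,\dots,m-1\}.
\]

\paragraph{Part 1.}
We adapt the two-candidate profiles of \citet[Lemma 3.1]{micha2025}, replacing fixed positions with windows. Let $\varepsilon=\sqrt{t/m}$. We may assume $\varepsilon<1/6$, since otherwise the bound is at least $1$. Then $m>36$ and $\varepsilon m\ge6$. Put $\ell=\lceil2\varepsilon m\rceil$. We have
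\[
2\ell+t+2\le(4\varepsilon+\varepsilon^2)m+4\le\tfrac{25}{36}m+4\le m,
\]
so $A$ and $B$ are more than $t$ positions apart. Let $\alpha$ and $\beta$ be the averages of $P_i$ over $A$ and $B$. By \Cref{lem:realize}, both lie within $t/\ell\le\varepsilon/2$ of $1$.

We define a profile $D$ by placing two candidates $a,b$ and ordering the rest uniformly. A candidate placed in a window receives a uniformly random position in it.
\begin{itemize}
\item If $\alpha\le\beta$, place $a$ in $A$. Place $b$ in $B$ with probability $\alpha/\beta$, and last otherwise.
\item If $\alpha>\beta$, let $\eta=(\alpha-\beta)/(2\alpha-\beta)$, so that $\eta\le1-\beta/\alpha\le\varepsilon$. With probability $1-\eta$, place $a$ in $A$ and $b$ in $B$. Otherwise, place $b$ in $A$ and $a$ last.
\end{itemize}
In both cases $a$ and $b$ have the same score $\tau$ under $\sstar$. Neither is ever first, and they are always more than $t$ positions apart. Thus $Q_D$ vanishes on $\{a,b\}\times\{a,b\}$. By symmetry among the remaining candidates $x$,
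\[
Q_D(a,x)=Q_D(b,x)=\frac1{m-2},\qquad Q_D(x,a)=Q_D(x,b)=\frac{\tau}{m-2}.
\]
Hence $D$ is indistinguishable from the profile $D'$ in which $a$ and $b$ are exchanged.

The average Borda score is $m-(\ell+3)/2$ on $A$ and $(\ell+1)/2$ on $B$. Since $(\ell+3)/2\le\varepsilon m+2\le2\varepsilon m$, the Borda score of $a$ in $D$ is at least
\[
(1-\varepsilon)(1-2\varepsilon)m\ge(1-3\varepsilon)m.
\]
The sum $\Sigma$ of the Borda scores of $a$ and $b$ lies between $m-(\ell+3)/2$ and $m-1$. Every other candidate therefore has score
\[
\frac{m-1}2+\frac{m-1-\Sigma}{m-2}\le\frac{m-1}2+\frac{\ell+1}{2(m-2)}\le\frac m2.
\]
Averaged over $D$ and $D'$, every candidate has score at most $m/2$. So on one of these two profiles, the algorithm obtains expected score at most $m/2$, while the optimum is at least $(1-3\varepsilon)m$. Its ratio is at most $1/(2(1-3\varepsilon))\le\frac12+3\varepsilon$.

\paragraph{Part 2.}
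Let $\ell=\lfloor\frac14\sqrt{(t-1)(m-1)}\rfloor\ge1$ and $h=\ell/(m-1)$. The windows are disjoint, and
\[
\frac18\sqrt{\frac t{2m}}\le h\le\frac14,\qquad h\ell\le t-1.
\]
Set $P_i=1+h$ on $A$, $P_i=1-h$ on $B$, $P_m=0$, and $P_i=1$ elsewhere. Then $0\le S_k-k\le h\ell$ for $k\in[m-1]$. By \Cref{lem:realize}, this vector arises from a $t$-improvement distribution.

By \Cref{lem:learn,lem:W}, we can compute all scores under $\vec v=\sstar+h\,\splu-\one$. This vector equals $h$ on the first $\ell+1$ positions and is nonpositive elsewhere. It also satisfies
\begin{equation}\label{eq:v}
h-v_i\le\frac{2(i-1)}{m-1}\qquad\text{for all } i\in[m].
\end{equation}
Indeed, the left side is $0$ for $i\le\ell+1$, at most $2h=2\ell/(m-1)$ for $\ell+1<i<m$, and $1+h\le2$ for $i=m$.

If some candidate has score at least $3h/4$ under $\vec v$, the algorithm outputs it. That candidate is in the top $\ell+1$ positions with probability at least $3/4$. Its Borda score is therefore at least $\frac34(1-h)(m-1)\ge\frac9{16}(m-1)$.

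Otherwise, the algorithm guesses uniformly. Taking expectations in \Cref{eq:v} shows that every Borda score is then at most $(1-h/8)(m-1)$. The ratio is therefore at least $1/(2(1-h/8))$.

In both cases the ratio is at least $\frac12+\frac h{16}\ge\frac12+\frac1{200}\sqrt{t/m}$.
\end{proof}

\end{document}
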